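\documentclass{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\Dm}{\Diamond}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\cval}{\models_c}
\newcommand{\so}[1]{\mathsf{#1}}
\newcommand{\via}[1]{\langle\mathsf{#1}\rangle}
\newcommand{\one}{\mathrm{one}}
\newcommand{\cl}{\mathrm{cl}\,}
\newcommand{\mx}{\mathrm{max}}
\newcommand{\Grz}{\mathsf{Grz}}

\renewcommand{\theequation}{\Roman{equation}}

\theoremstyle{definition}
\newtheorem{teo}{Theorem}[section]
\newtheorem{cor}[teo]{Corollary}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{ex}[teo]{Example}
\newtheorem{lemma}[teo]{Lemma}

\title{Strong completeness without canonicity for intermediate logics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a finitely axiomatisable intermediate logic that is strongly Kripke complete, whatever the number of propositional variables, but is not canonical. We also prove that strong completeness depends on this number: for every $n<\omega$ there is a finitely axiomatisable intermediate logic that is strongly complete in the language with $\aleph_n$ variables but not in the language with $\aleph_{n+1}$ variables. All these logics have finite depth, and both results also hold for normal extensions of $\mathsf{S4}$.
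\end{abstract}

\section{Introduction}

Two small examples lie behind this paper. In the first, $V$ is the Cantor set, and a \emph{name} is a pair of closed sets whose union is $V$. Suppose that we want $(S,V\setminus S)$ to be a name for every $S\subseteq V$. This is so only for clopen $S$, but the defect is easy to mend. Next to the name $(\cl S,\cl(V\setminus S))$ we put the new name $(S,V\setminus S)$. A set and its closure meet the same clopen sets, so an observer confined to clopen sets does not notice the addition. In the second example we have a compact linear order, and we want to join any two initial segments without greatest elements by a monotone correspondence. This is possible only if their cofinalities agree. In a metrisable order they always do, whereas $\omega_1+1$ has two segments that no added correspondence can join.

Canonical frames are compact spaces in which formulas define clopen sets. We use the two examples to separate members of the following list of properties of a modal or intermediate logic $L$ (the definitions are recalled in Section~\ref{s:prel}):
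\begin{enumerate}
\item[({\it I-i})] $L$ is determined by an elementary class of Kripke frames;
\item[({\it I-ii})] $L$ is canonical, that is, valid in all its canonical frames;
\item[({\it I-iii})] $L$ is strongly Kripke complete in languages with any number of variables;
\item[({\it I-iv})] $L$ is strongly Kripke complete in the language with countably many variables.
\end{enumerate}
Each of them implies the next, the first implication being Fine's theorem \cite{Fine75}.

In short, we show that neither of the last two implications can be reversed, even for finitely axiomatisable intermediate logics. Theorem~\ref{t:one} gives a logic that satisfies ({\it I-iii}) but is refuted already in its countably generated canonical frame. Theorem~\ref{t:two} gives infinitely many steps between ({\it I-iv}) and ({\it I-iii}): for each $n<\omega$, a logic that is strongly complete with $\kappa$ variables if and only if $\kappa\le\aleph_n$. Both are theorems of ZFC, and both carry over to normal extensions of Grzegorczyk's logic $\Grz$, hence of $\mathsf{S4}$ and $\mathsf{K4}$. In other respects the logics are tame. They have finite depth, so they are locally tabular, have the finite model property and are decidable.

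The top of the list has been studied closely. Kikot \cite{Kikot} proved that ten conditions, among them finite axiomatisability and axiomatisability by canonical formulas, coincide for a family of logics satisfying ({\it I-i}), and he drew attention to the general problem of finding the implications between such conditions. The negative half of his dichotomy continues the work of \cite{HV,GH07} on canonical logics without canonical axiomatisations. Goldblatt, Hodkinson and Venema \cite{GHV1,GHV2} showed that ({\it I-ii}) does not imply ({\it I-i}) for modal logics, and Takahashi \cite{Tak} has recently obtained a test for the failure of ({\it I-i}) from circuit complexity. The arguments of \cite{HV,GH07,Kikot} rest on descriptive frames that validate a formula while their underlying Kripke frames do not. Our starting point is the question of when such a Kripke frame can be mended.

Less is known about the bottom of the list. For transitive subframe and cofinal subframe logics all four properties coincide, by results of Fine \cite{Fine85} and Zakharyaschev \cite{Zakh}. Ghilardi and Miglioli \cite{GM} gave separate criteria for refuting canonicity and strong completeness of intermediate logics; see also \cite{Fior}. The closest predecessor of Theorem~\ref{t:one} is due to Wolter \cite{Wolter}, who proved that the tense logic of the real line is strongly complete but not canonical. This example needs two modalities, and its monomodal simulation \cite{KW} is not transitive. To our knowledge, no such example was known among intermediate logics or among extensions of $\mathsf{K4}$. We know of no published modal or intermediate logic separating ({\it I-iii}) from ({\it I-iv}). The parallel question about the dependence of \emph{canonicity} on the number of variables was asked in \cite{Fine75} and is studied in \cite{GH22}; we do not address it.

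The paper is organised as follows. Section~\ref{s:sorted} introduces posets whose points have finitely many sorts, together with a classical modal language for them. In Section~\ref{s:ax} we turn any formula of this language into a finitely axiomatisable intermediate logic. Section~\ref{s:names} treats the first example, and Sections~\ref{s:pos}--\ref{s:thin} treat the second. The main results are assembled in Section~\ref{s:main}.

Let us indicate where the difficulty in the second example lies. Our axiom says that among any $n+2$ non-empty initial segments of a linear preorder, either one has a greatest element or two can be joined. It fails as soon as the cofinalities $\aleph_0,\dots,\aleph_{n+1}$ all occur, and a theory in $\aleph_{n+1}$ variables can force them to occur. (Detecting $\aleph_n$ through cofinalities is familiar from the monadic theory of order \cite{Shelah}.) With only $\aleph_n$ variables one expects the pigeonhole principle to save the axiom. However, a clopen segment in a canonical frame may have a greatest element without any point of the frame witnessing this fact. Such a segment behaves as if it had a cofinality of its own. We join it to any segment without a greatest element by a transfinite construction, in which the unwanted part of a closed correspondence is made nowhere dense and is then removed.

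\section{Preliminaries}\label{s:prel}

The facts quoted without proof in this section can be found in \cite{CZ,Esakia}.

\subsection{Intermediate logics}

An \emph{intermediate logic} is a consistent set of propositional formulas that contains intuitionistic logic and is closed under Modus Ponens and Substitution. Its Kripke frames are posets, with upsets as values of variables. We write $X\models L$ if $L$ is valid in the poset $X$. A poset is \emph{rooted} if it has a least point. We write $\up Z$ and $\dn Z$ for the upset and the downset generated by $Z$.

Let $\kappa$ be an infinite cardinal, and consider $L$ in the language with $\kappa$ variables. We write $\Gamma\vdash_L\psi$ if $\psi$ follows from $\Gamma\cup L$ by Modus Ponens. The logic $L$ is \emph{strongly $\kappa$-complete} if, whenever $\Gamma\nvdash_L\psi$, some point of a model on a poset validating $L$ forces $\Gamma$ but not $\psi$. The \emph{canonical frame} $X_\kappa(L)$ is the set of prime $L$-theories, ordered by inclusion. The logic $L$ is \emph{$\kappa$-canonical} if $X_\kappa(L)\models L$.

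\begin{lemma}\label{l:prime}
$L$ is strongly $\kappa$-complete iff every $x\in X_\kappa(L)$ is the set of formulas forced at the root of a model on some rooted poset validating $L$.
\end{lemma}
\begin{proof}
If $\Gamma\nvdash_L\psi$, then some prime theory contains $\Gamma$ and omits $\psi$. This gives the implication from right to left. Conversely, let $x$ be a prime theory and $q$ a new variable; adding $q$ does not change the number of variables. Then $x\cup\{\chi\to q:\chi\notin x\}\nvdash_L q$, where $\chi$ ranges over the old formulas. Otherwise we could substitute for $q$ the disjunction of the finitely many $\chi$ used in a derivation, and find that this disjunction is in $x$. A point that forces these premises but not $q$ has theory $x$ in the old language, and we restrict the model to its upset.
\end{proof}

\subsection{Esakia spaces and dense maps}

An \emph{Esakia space} (a descriptive frame) is a Stone space $X$ with a partial order such that $\up x$ is closed for every point $x$, and $\dn U$ is clopen for every clopen $U$. We write $X\cval L$ if $L$ is true in $X$ under all valuations by clopen upsets. The notation $X\models L$ still refers to the underlying poset. The \emph{weight} of a space is the least size of a base. For infinite $\kappa$, a Stone space has weight at most $\kappa$ iff it has at most $\kappa$ clopen sets. We use the following facts.
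\begin{enumerate}
\item[(E1)] In an Esakia space, $\up K$ is closed for every closed $K$. If $x'\not\le x$, then some clopen upset contains $x'$ but not $x$.
\item[(E2)] $X_\kappa(L)$ is an Esakia space whose clopen sets are the Boolean combinations of truth sets of formulas. Each of its principal upsets $\up x$ is an Esakia space of weight at most $\kappa$ with $\up x\cval L$. Every Esakia space $X$ of weight at most $\kappa$ with $X\cval L$ is isomorphic to a closed upset of $X_\kappa(L)$.
\end{enumerate}

A map $g$ from a poset $Y$ to an Esakia space $X$ is \emph{dense} if $\cl g[\up y]=\up g(y)$ for all $y\in Y$.

\begin{lemma}\label{l:dense}
Let $g:Y\to X$ be dense. Take a valuation by clopen upsets on $X$, and pull it back to $Y$ along $g$. Then $y$ and $g(y)$ force the same formulas.
\end{lemma}
\begin{proof}
We use induction on formulas; only implication needs an argument. Let $U$ be the clopen set of points of $X$ forcing $\psi$ but not $\chi$. Then $g(y)$ refutes $\psi\to\chi$ iff $\up g(y)$ meets $U$, iff $g[\up y]$ meets $U$, iff $y$ refutes $\psi\to\chi$.
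\end{proof}

\subsection{Finite depth}

A poset has \emph{depth} at most $d$ if it has no chain of $d+1$ points. There is a formula $bd_d$ that is valid in a poset, or in an Esakia space, exactly when its depth is at most $d$. The logic axiomatised by $bd_d$ is locally tabular.

To treat posets and Esakia spaces together, call every subset of a poset, and every clopen subset of an Esakia space, \emph{admissible}. A \emph{finite quotient} of $X$ is a p-morphism from $X$ onto a finite poset, with admissible fibres. Let $X$ have depth at most $d$. By local tabularity, any $k$ admissible upsets generate a finite Heyting algebra. Its dual is a finite quotient of $X$ whose size is bounded in terms of $k$ and $d$, and each of the $k$ sets is the preimage of an upset of it. We say that this quotient is \emph{generated} by the $k$ sets. In particular, a formula is refuted in $X$ by an admissible valuation iff it is refuted in some finite quotient of $X$.

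Finally, each finite rooted poset $G$ has a \emph{Jankov formula} $J(G)$. A finite poset refutes $J(G)$ iff $G$ is a p-morphic image of one of its principal upsets.

\section{Sorted posets}\label{s:sorted}

Fix a finite poset $P$ with a least element $\so o$. Its members are called \emph{sorts}.

\begin{defi}
A \emph{$P$-poset} is a rooted poset $W$ in which every point has a sort, the root has sort $\so o$, and $w<w'$ implies that the sort of $w$ is strictly below the sort of $w'$. The set of points of sort $s$ is denoted by $W_s$; it may be empty. A \emph{$P$-space} is a $P$-poset that is an Esakia space in which all $W_s$ are clopen.
\end{defi}

We describe $P$-posets in the classical modal language with a diamond $\Dm_s$ and a box $\Box_s$ for each $s\in P$. Variables denote arbitrary subsets, and $\Dm_s\phi$ is true at $w$ iff $\phi$ is true at some $w'>w$ of sort $s$. For a modal formula $\phi$ we write $W\models\phi$ if $\phi$ is true \emph{at the root} under all valuations. For a $P$-space, $W\cval\phi$ means the same for clopen valuations.

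For a non-empty word $\pi=s_1\dots s_k$ of sorts, put $\langle\pi\rangle=\Dm_{s_1}\dots\Dm_{s_k}$. Let $\pi(w)$ be the set of last points of the chains $w<w_1<\dots<w_k$ with $w_i\in W_{s_i}$. Thus $\langle\pi\rangle p$ is true at $w$ iff $\pi(w)$ meets the value of $p$.

\begin{lemma}\label{l:closed}
The following hold in every $P$-space.
\begin{enumerate}
\item[(a)] Each $\pi(w)$ is closed, and $\{w:\pi(w)\cap U\ne\emptyset\}$ is clopen for every clopen $U$.
\item[(b)] For a point $u$ and a closed set $K$, the sets $\{w:u\in\pi(w)\}$ and $\{w:\pi(w)\subseteq K\}$ are closed.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The points of sort $s$ strictly above a point of a closed set $K$ form the closed set $W_s\cap\up(K\setminus W_s)$. The points strictly below a point of $U\cap W_s$ form the clopen set $\dn(U\cap W_s)\setminus W_s$. Now use induction on the length of $\pi$.

(b) If $u\notin\pi(w)$, apply (a) to a clopen neighbourhood of $u$ disjoint from $\pi(w)$. If $\pi(w)$ has a point outside $K$, apply (a) to a clopen neighbourhood of this point disjoint from $K$.
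\end{proof}

We say that $\phi$ \emph{expresses} a condition on $P$-posets if the condition is equivalent to $W\models\phi$ for all $P$-posets, and also to $W\cval\phi$ for all $P$-spaces. Two patterns, both instances of Sahlqvist correspondence, will recur. First, the formula
$$\one(\pi)=(\langle\pi\rangle p\leftrightarrow\neg\langle\pi\rangle\neg p)$$
is true at $w$ for all admissible $p$ iff $\pi(w)$ is a singleton. Second, let $S'$ be a finite union of sets of the form $\pi(w)$. By Lemma~\ref{l:closed}(a), an inclusion $S\subseteq S'$ holds iff every admissible set meeting $S$ meets $S'$.

\begin{defi}
A \emph{repair} of a $P$-space $W$ is a $P$-poset $Y$ with a sort-preserving dense map $Y\to W$.
\end{defi}

\section{Axiomatisation}\label{s:ax}

Fix $P$ and a modal formula $\phi$. We associate with them an intermediate logic $L(\phi)$. Following a common practice in the construction of intuitionistic frames (see \cite{CZ}), we make the sorts recognisable by adding points on top.

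Write $P=\{s_1,\dots,s_m\}$, and take disjoint sets $B_1,\dots,B_m$ with $|B_i|=2^i$. Put
$$M_s=\bigcup\{B_i:s\le s_i\},\qquad M=M_{\so o},\qquad N=|M|.$$
Then $|M_s|\ge2$, the number $|M_s|$ determines $s$, and $M_t\subseteq M_s$ iff $s\le t$. For a $P$-poset $W$, let $\widehat W$ be obtained by adding the members of $M$ as maximal points, where $w\in W_s$ lies below exactly the members of $M_s$. If $W$ is a $P$-space, we make the new points isolated, and $\widehat W$ is then an Esakia space.

Let $\mx(x)$ denote the set of maximal points above or equal to $x$. The sort of $w$ can be read from $|\mx(w)|$, so $\widehat W$ determines $W$ up to a sort-preserving isomorphism. Note also that
\begin{equation}\label{e:strict}
x<x'\mbox{ in }\widehat W\quad\mbox{implies}\quad|\mx(x)|>|\mx(x')|.
\end{equation}

Let $d$ be the depth of $P$ plus one. A rooted poset of depth at most $d$ is \emph{good} if it has fewer than $N$ maximal points or is isomorphic to $\widehat W$ for a $P$-poset $W\models\phi$. Good Esakia spaces are defined in the same way, using $P$-spaces $W\cval\phi$.

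\begin{lemma}\label{l:good}
There is a number $k$ such that the following hold for every rooted poset or rooted Esakia space $X$ of depth at most $d$.
\begin{enumerate}
\item[(a)] If $X$ is good, then so are its principal upsets and its finite quotients.
\item[(b)] If all quotients of $X$ generated by at most $k$ sets are good, then $X$ is good.
\end{enumerate}
\end{lemma}
\begin{proof}
We use repeatedly that $\mx(f(x))=f[\mx(x)]$ for every p-morphism $f$ defined on $X$.

(a) A proper principal upset of a good $X$ has fewer than $N$ maximal points, by (\ref{e:strict}). Let $f:X\to G$ be a finite quotient with at least $N$ maximal points. Then $X=\widehat W$, and $f$ is injective on $M$. Hence $|\mx(f(w))|=|M_s|\ge2$ for $w\in W_s$. It follows that $W'=f[W]$ is disjoint from $f[M]$, and that we may give $f(w)$ the sort of $w$. Every point strictly above $f(w)$ is the image of a point strictly above $w$. So $W'$ is a $P$-poset, $G\cong\widehat{W'}$, and $f:W\to W'$ is a p-morphism for every modality $\Dm_s$. Valuations on $W'$ pull back to admissible valuations on $W$, and therefore $W'\models\phi$.

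(b) Let $\phi$ have $l$ variables, and put $k=N(N+1)+l|P|+1$. We may assume that $X$ has at least $N$ maximal points. It cannot have $N+1$ of them: these could be separated by $N(N+1)$ admissible upsets, and the quotient generated by those sets would not be good. Choose a family $\mathcal U$ of at most $N(N+1)$ admissible upsets separating the $N$ maximal points. Every quotient generated by $\mathcal U$ and at most $l|P|+1$ further sets is injective on maximal points and good. So it has the form $\widehat{W'}$ with $W'\models\phi$.

Identify the maximal points of $X$ with the members of $M$ by means of the quotient $f_0$ generated by $\mathcal U$ alone. Then each $\mx(x)$ is a singleton or one of the sets $M_s$. The set $W_s=\{x:\mx(x)=M_s\}$ is a union of fibres of $f_0$, so it is admissible. If $x<x'$, add to $\mathcal U$ an admissible upset containing $x'$ but not $x$. Applying (\ref{e:strict}) to the resulting quotient, we get $|\mx(x)|>|\mx(x')|$. Thus $\mx(x)$ is a singleton only if $x$ is maximal, each maximal point is a fibre of $f_0$, and sorts increase strictly along the order. Hence $X=\widehat W$, where $W=\bigcup_sW_s$ is a $P$-poset or a $P$-space, respectively.

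Finally, let $\nu$ be an admissible valuation on $W$. For each variable $p$ of $\phi$ and each $s\in P$, the set
\begin{equation}\label{e:upset}
(\nu(p)\cap W_s)\cup\bigcup_{t>s}W_t\cup M
\end{equation}
is an admissible upset. Let $f:\widehat W\to\widehat{W'}$ be generated by these sets and $\mathcal U$. As in (a), $f:W\to W'$ preserves sorts and is a p-morphism for all $\Dm_s$. Moreover, $\nu$ is the pullback of a valuation on $W'$ as far as the variables of $\phi$ are concerned. Since $W'\models\phi$, the formula $\phi$ is true at the root under $\nu$.
\end{proof}

Let $L(\phi)$ be axiomatised by $bd_d$ and the formulas $J(G)$, where $G$ ranges over the posets that are not good and are generated by at most $k$ sets as quotients of rooted posets of depth at most $d$. These $G$ have bounded size, so the axiomatisation is finite. The logic is consistent by the next theorem, since the one-point poset is good.

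\begin{teo}\label{t:ax}
A rooted poset $X$ satisfies $X\models L(\phi)$ iff it is good. A rooted Esakia space $X$ satisfies $X\cval L(\phi)$ iff it is good.
\end{teo}
\begin{proof}
We may assume that $X$ has depth at most $d$. Suppose that $X$ is good and refutes some $J(G)$. Then a finite quotient of $X$ refutes $J(G)$, so $G$ is a p-morphic image of a principal upset of this quotient. By Lemma~\ref{l:good}(a), $G$ is good, and so $J(G)$ is not one of our axioms. Conversely, if $X$ is not good, Lemma~\ref{l:good}(b) gives a finite quotient $G$ of $X$ such that $J(G)$ is an axiom. This axiom is refuted in $G$, and hence in $X$.
\end{proof}

Call a set of modal formulas \emph{$\phi$-satisfiable} if it is true, under some valuation, at the root of a $P$-poset $W\models\phi$.

\begin{prop}\label{p:transfer}
Let $\kappa$ be an infinite cardinal.
\begin{enumerate}
\item[(T1)] If some $P$-space $W$ of countable weight satisfies $W\cval\phi$ and $W\not\models\phi$, then $L(\phi)$ is not $\kappa$-canonical.
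\item[(T2)] If every $P$-space $W\cval\phi$ of weight at most $\kappa$ has a repair $Y\models\phi$, then $L(\phi)$ is strongly $\kappa$-complete.
\item[(T3)] Let $\Gamma$ be a set of modal formulas in at most $\kappa$ variables, all of whose finite subsets are $\phi$-satisfiable. If $L(\phi)$ is strongly $\kappa$-complete, then $\Gamma$ is $\phi$-satisfiable.
\end{enumerate}
\end{prop}
\begin{proof}
Write $L=L(\phi)$.

(T1) By Theorem~\ref{t:ax}, $\widehat W\cval L$ and $\widehat W\not\models L$. By (E2), $\widehat W$ is isomorphic to an upset of $X_\kappa(L)$.

(T2) We use Lemma~\ref{l:prime}. For $x\in X_\kappa(L)$, the Esakia space $\up x$ is good. If it has fewer than $N$ maximal points, then its underlying poset is good too, and the canonical valuation gives the required model. Otherwise $\up x\cong\widehat W$ with $W\cval\phi$. Take a repair $Y\models\phi$, and extend its dense map by the identity on $M$. We obtain a dense map $\widehat Y\to\widehat W$ preserving the root. As $\widehat Y\models L$, Lemma~\ref{l:dense} gives the required model.

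(T3) Take intuitionistic variables $q_a$ for $a\in M$, and $q_{p,s}$ for $s\in P$ and $p$ occurring in $\Gamma$. Call an intuitionistic model on a poset $\widehat W$ \emph{labelled} if each $q_a$ is forced at exactly one maximal point, and different $q_a$ at different ones. A labelled model induces a valuation on $W$, under which $p$ is true at $w\in W_s$ iff $w$ forces $q_{p,s}$. Every valuation of these variables is induced in this way, by (\ref{e:upset}).

In a labelled model, a point has sort $s$ iff it refutes exactly $|M_s|$ of the formulas $\neg q_a$. Further, if a set $Z$ is defined by a Boolean combination of intuitionistic formulas, then so is $\dn Z$. Indeed, $Z$ is a finite union of sets of the form ``$\psi$ is forced and $\chi$ is not'', and the downset of such a set consists of the points refuting $\psi\to\chi$. Since $\Dm_sZ=\dn(Z\cap W_s)\setminus W_s$, we can assign to each $\gamma\in\Gamma$ a Boolean combination $\gamma^\circ$ of intuitionistic formulas that is equivalent to $\gamma$ at the points of $W$ in all labelled models.

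Consider the conditions $\gamma^\circ$ for $\gamma\in\Gamma$, ``$\neg q_a$ is refuted'' for $a\in M$, and ``$\neg(q_a\land q_b)$ is forced'' for distinct $a,b\in M$. They define clopen subsets of $X_\kappa(L)$, which have the finite intersection property by the assumption on $\Gamma$. So some prime theory satisfies them all. By Lemma~\ref{l:prime}, they hold at the root of a model on a good poset. This poset has at least $N$ maximal points, so it is some $\widehat W$ with $W\models\phi$. Since it then has exactly $N$ maximal points, the model is labelled, and the induced valuation satisfies $\Gamma$.
\end{proof}

\section{Names for all subsets}\label{s:names}

In this section $P$ has five sorts, ordered by $\so o<\so n<\so a,\so b<\so v$, with $\so a$ and $\so b$ incomparable. The points of sort $\so n$ are called \emph{names}. Put $V=W_{\so v}$, and for a name $x$ put $A(x)=\so{av}(x)$ and $B(x)=\so{bv}(x)$. Let $\phi_\infty$ be the conjunction of the formulas
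\begin{enumerate}
\item[(N1)] $\Box_{\so n}(\one(\so a)\land\one(\so b))$,
\item[(N2)] $\Dm_{\so v}p\to\Box_{\so n}(\via{av}p\lor\via{bv}p)$,
\item[(N3)] $\Dm_{\so n}(\neg\via{av}\neg p\land\neg\via{bv}p)$.
\end{enumerate}
The first expresses that above each name $x$ there is exactly one point $x_{\so a}$ of sort $\so a$ and exactly one point $x_{\so b}$ of sort $\so b$. The second expresses that $A(x)\cup B(x)=V$. Given this, if $S$ is the part of $V$ where $p$ is true, then (N3) says that some name $x$ has $A(x)=S$ and $B(x)=V\setminus S$.

\begin{lemma}\label{l:cantor}
There is a $P$-space $W$ of countable weight with $W\cval\phi_\infty$ and $W\not\models\phi_\infty$.
\end{lemma}
\begin{proof}
Let $V$ be the Cantor set. Let $W_{\so a}$ and $W_{\so b}$ be copies of the Vietoris space of all closed subsets of $V$, which is a Stone space of countable weight. Let $W_{\so n}$ be the closed subspace $\{(A,B):A\cup B=V\}$ of $W_{\so a}\times W_{\so b}$. Put each pair below its two components, and each closed set below its members. Take the transitive closure and add an isolated root. The result is a $P$-space, because the projections are continuous and the closed sets meeting a given clopen set form a clopen family. It satisfies (N1) and (N2), and it satisfies (N3) precisely when $S$ is clopen.
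\end{proof}

\begin{lemma}\label{l:approx}
Let $W\cval\phi_\infty$ be any $P$-space. For every $S\subseteq V$ there is a name $x$ with $A(x)=\cl S$ and $B(x)=\cl(V\setminus S)$.
\end{lemma}
\begin{proof}
For a finite partition $\mathcal U$ of $V$ into non-empty clopen sets, let $Z_{\mathcal U}$ be the set of names $x$ such that $A(x)$ meets the same members of $\mathcal U$ as $S$, and $B(x)$ meets the same members as $V\setminus S$. This set is clopen, and it decreases when $\mathcal U$ is refined.

It is also non-empty. A member of $\mathcal U$ that meets both $S$ and $V\setminus S$ has at least two points, so it splits into two non-empty clopen sets. Hence there is a clopen $S'\subseteq V$ such that $S'$ and $V\setminus S'$ meet the same members of $\mathcal U$ as $S$ and $V\setminus S$, respectively. The name that (N3) provides for $S'$ belongs to $Z_{\mathcal U}$.

By compactness, some name $x$ belongs to all $Z_{\mathcal U}$. The closed set $A(x)$ meets the same clopen sets as $S$, so $A(x)=\cl S$. The same argument applies to $B(x)$.
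\end{proof}

\begin{lemma}\label{l:repair1}
Every $P$-space $W\cval\phi_\infty$ has a repair $Y\models\phi_\infty$.
\end{lemma}
\begin{proof}
For each $S\subseteq V$, add to $W$ three points $n_S$, $a_S$, $b_S$ of sorts $\so n$, $\so a$, $\so b$. Put $n_S$ above the root and below $a_S$ and $b_S$. Put $a_S$ below the members of $S$, and $b_S$ below the members of $V\setminus S$. Let $Y$ be the resulting $P$-poset, after taking the transitive closure. The conditions expressed by (N1) and (N2) hold in $Y$, and the names $n_S$ witness (N3) under all valuations.

Let $g:Y\to W$ be the identity on $W$, and let it send $n_S,a_S,b_S$ to $x,x_{\so a},x_{\so b}$, where $x$ is chosen for $S$ by Lemma~\ref{l:approx}. Then $g[\up y]=\up g(y)$ if $y$ is an old point or some $n_S$. The set $g[\up a_S]=\{x_{\so a}\}\cup S$ has closure $\up x_{\so a}$, and similarly for $b_S$. Thus $g$ is dense.
\end{proof}

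\section{Positive conditions}\label{s:pos}

The second example needs several first-order conditions. They are positive with restricted quantifiers, like those used in \cite{Hod} to describe elementarily generated logics. Such conditions need not be modally definable, as the examples of \cite{Kikot} show. We get around this by a form of Skolemisation, storing the witnesses in points of new sorts.

Let $P$ be arbitrary again. Consider first-order variables $y$, each with a sort $s(y)\in P\setminus\{\so o\}$ over whose points it ranges. \emph{Positive formulas} are built from atoms $y=z$ and $y<z$ using $\land$, $\lor$, $\exists y$, $\forall y$ and the restricted quantifier $\forall y{>}z$. For $P^*\supseteq P$ and a $P^*$-poset $W$, we write $W|P$ for the subposet of points with sorts in $P$.

\begin{lemma}\label{l:skolem}
Let $\theta$ be a positive sentence. There are a finite poset $P^*\supseteq P$ with least element $\so o$, in which $P\setminus\{\so o\}$ is an upset, and a modal formula $\theta^*$ over $P^*$, with the following properties.
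\begin{enumerate}
\item[(S1)] If $W\models\theta^*$, then $W|P$ satisfies $\theta$.
\item[(S2)] If $W$ is a $P^*$-space and $W\cval\theta^*$, then $W\models\theta^*$.
\item[(S3)] Every $P$-poset satisfying $\theta$ is $W|P$ for some $W\models\theta^*$.
\item[(S4)] Let $W\models\theta^*$, and let $Y$ extend $W$ by points that lie above no old point except the root. Suppose that their sorts are in $P$, and that $\theta$ has no unrestricted universal quantifier over these sorts. Then $Y\models\theta^*$.
\end{enumerate}
\end{lemma}
\begin{proof}
Assume that distinct quantifiers of $\theta$ bind distinct variables. Below, $\psi$, $\chi$ and $\chi'$ stand for occurrences of subformulas. A variable is \emph{active} at $\psi$ if $\psi$ lies in the scope of its quantifier. Add a sort $[\psi]$ for each $\psi$, and a sort $[y]$ for each variable $y$. The order of $P^*$ is generated by the order of $P$ and the relations $\so o<[\theta]$, $[\psi]<[\chi]$ for $\chi$ an immediate subformula of $\psi$, and $[\psi]<[y]<s(y)$ for $y$ active at $\psi$.

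Let $\pi_y$ be the word $[y]\,s(y)$. The formula $\theta^*$ is the conjunction of $\Dm_{[\theta]}\top$, of all $\Box_{[\psi]}\one(\pi_y)$ with $y$ active at $\psi$, and of one further formula for each $\psi$:
$$
\begin{array}{l|l}
\psi & \mbox{conjunct}\\ \hline
y=z & \Box_{[\psi]}(\langle\pi_z\rangle p\to\langle\pi_y\rangle p)\\
y<z & \Box_{[\psi]}(\langle\pi_z\rangle p\to\langle\pi_y\rangle\Dm_{s(z)}p)\\
\chi\land\chi' & \Box_{[\psi]}(\Dm_{[\chi]}\top\land\Dm_{[\chi']}\top)\\
\chi\lor\chi' & \Box_{[\psi]}(\Dm_{[\chi]}\top\lor\Dm_{[\chi']}\top)\\
\exists y\,\chi & \Box_{[\psi]}\Dm_{[\chi]}\top\\
\forall y{>}z\,\chi & \Box_{[\psi]}(\langle\pi_z\rangle\Dm_{s(y)}p\to\Dm_{[\chi]}\langle\pi_y\rangle p)\\
\forall y\,\chi & \Dm_{s(y)}p\to\Box_{[\psi]}\Dm_{[\chi]}\langle\pi_y\rangle p
\end{array}
$$
Each conjunct either has no variables or follows one of the two patterns of Section~\ref{s:sorted}. So it expresses a first-order condition, and this proves (S2).

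(S1) A point $t$ of sort $[\psi]$ determines an assignment $\sigma_t$ to the variables active at $\psi$, by $\pi_y(t)=\{\sigma_t(y)\}$. If $t<t'$ and $t'$ has sort $[\chi]$, then $\pi_y(t')\subseteq\pi_y(t)$ by transitivity, so $\sigma_{t'}$ extends $\sigma_t$. The first two lines of the table say that an atom $\psi$ is true under $\sigma_t$. The next three provide points above $t$ for the required subformulas. The last two provide such a point for every relevant value of $y$. By induction on $\psi$, the formula $\psi$ is true under $\sigma_t$ for each $t$ of sort $[\psi]$. Since there is a point of sort $[\theta]$, the sentence $\theta$ is true.

(S3) Add a point $(\psi,\sigma)$ of sort $[\psi]$ for each assignment $\sigma$ to the active variables that makes $\psi$ true. Add a point $(y,u)$ of sort $[y]$ for each $u$ of sort $s(y)$. Put $(\psi,\sigma)<(\chi,\sigma')$ if $\chi$ is an immediate subformula of $\psi$ and $\sigma'$ extends $\sigma$. Put $(\psi,\sigma)<(y,\sigma(y))$ for $y$ active at $\psi$, and $(y,u)<u$. Put the root below all new points and take the transitive closure. For $y$ active at $\psi$ we then have $\pi_y((\psi,\sigma))=\{\sigma(y)\}$, and the conjuncts hold by the definition of truth.

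(S4) The upsets of the old points other than the root do not change. The modalities that $\theta^*$ applies at the root have sorts $[\psi]$, or sorts $s(y)$ for unrestricted quantifiers $\forall y$. Hence the evaluation of $\theta^*$ never visits a new point.
\end{proof}

Note that $u\in\pi(w)$ can be written positively, and that $\forall u\in\pi(w)$ is a string of restricted quantifiers. So inclusions between sets $\pi(w)$, and statements that such sets are singletons, are positive.

\section{Paths and cuts}\label{s:paths}

Now let $P$ be the poset generated by the relations
$$\so o<\so d<\so c<\so l<\so 1,\so 2<\so e<\so v,\qquad \so c<\so r,\so h<\so e,\qquad \so d<\so f,\so k<\so l.$$
The points of sorts $\so e$, $\so l$, $\so c$ and $\so d$ are called \emph{elements}, \emph{links}, \emph{paths} and \emph{drafts}. The sort $\so v$ serves to order the elements, and the sorts $\so1,\so2,\so r,\so h,\so f,\so k$ serve as pointers. We use the following notation. Where it refers to a unique member of a set, the axioms below make that set a singleton.
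\begin{itemize}
\item $E$ is the set of elements. It is preordered by $u\preceq u'$ iff $\so v(u)\supseteq\so v(u')$. We write $u\prec u'$ if $u'\not\preceq u$. Order terminology for elements always refers to $\preceq$.
\item A link $z$ has a \emph{first end} $z_1\in\so{1e}(z)$ and a \emph{second end} $z_2\in\so{2e}(z)$.
\item A path $x$ has a set of links $C(x)=\so l(x)$, a \emph{rest} $R(x)=\so{re}(x)$ and a \emph{height} $h(x)\in\so{he}(x)$.
\item A draft $t$ has a path $x_t\in\so c(t)$, a set of \emph{fixed links} $F(t)=\so{f\,l}(t)$ and a \emph{corner} $k(t)\in\so{kl}(t)$. We write $C(t)$, $R(t)$, $h(t)$ for $C(x_t)$, $R(x_t)$, $h(x_t)$.
\end{itemize}
One should think of a path as a monotone staircase in $E\times E$ that crosses the whole square from left to right and climbs to its height. The rest consists of the levels that it does not reach. A draft is a path together with an initial part that will be kept when the path is redrawn.

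The \emph{cut} defined by $S\subseteq W_{\so v}$ is the set $\{u\in E:\so v(u)\cap S\ne\emptyset\}$, that is, the set of elements satisfying $\Dm_{\so v}p$ when $p$ denotes $S$. It is an initial segment of $E$. Moreover,
\begin{equation}\label{e:sep}
u\prec u'\quad\mbox{iff}\quad\mbox{the cut defined by some admissible set contains $u$ but not $u'$.}
\end{equation}
Indeed, if $u\prec u'$, take a point of $\so v(u)\setminus\so v(u')$ and an admissible set that contains it and misses $\so v(u')$.

We impose five conditions on every path $x$.
\begin{enumerate}
\item[(P1)] The sets $\so r(x)$ and $\so{he}(x)$ are singletons.
\item[(P2)] There are no $z,z'\in C(x)$ with $z_1\prec z'_1$ and $z'_2\prec z_2$.
\item[(P3)] Every element is the first end of a link in $C(x)$.
\item[(P4)] Every element outside $R(x)$ is the second end of a link in $C(x)$.
\item[(P5)] $z_2\preceq h(x)$ for all $z\in C(x)$.
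\end{enumerate}
Provided that links have unique ends, these conditions are expressed by the conjunction $\rho$ of the following formulas; for the second and the last we use (\ref{e:sep}).
$$
\begin{array}{l}
\Box_{\so c}(\one(\so r)\land\one(\so{he})),\\
\Box_{\so c}\big(\Box_{\so l}(\via{1ev}p\to\via{2ev}q)\lor\Box_{\so l}(\via{2ev}q\to\via{1ev}p)\big),\\
\Dm_{\so e}p\to\Box_{\so c}\via{l1e}p,\\
\Dm_{\so e}p\to\Box_{\so c}(\via{re}p\lor\via{l2e}p),\\
\Box_{\so c}(\via{hev}p\to\Box_{\so l}\via{2ev}p).
\end{array}
$$

Let $\theta$ be the conjunction of five further conditions.
\begin{enumerate}
\item[(D1)] Any two elements are $\preceq$-comparable. Each link has exactly one first end and exactly one second end.
\item[(D2)] Each draft $t$ has exactly one path and exactly one corner, and $k(t)\in F(t)\subseteq C(t)$. Every $z\in F(t)$ satisfies $z_1\preceq k(t)_1$ and $z_2\preceq k(t)_2$. Also $h(t)=k(t)_2$, and $h(t)\preceq u$ for all $u\in R(t)$.
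\item[(D3)] For all elements $a,b$ there is a draft $t$ with $k(t)_1=a$ and $k(t)_2=b$.
\item[(D4)] For each draft $t$ and each $z\in C(t)$ there is a draft $t'$ with $x_{t'}=x_t$, $F(t)\cup\{z\}\subseteq F(t')$ and $k(t')\in\{k(t),z\}$.
\item[(D5)] For each draft $t$ and each element $b$, either $b\preceq k(t)_2$, or there is a draft $t'$ with $F(t)\subseteq F(t')$, $k(t')_1=k(t)_1$ and $k(t')_2=b$.
\end{enumerate}
By the remark at the end of Section~\ref{s:pos}, $\theta$ is a positive sentence. Its unrestricted universal quantifiers range only over elements, links and drafts. Take $P^*$ and $\theta^*$ from Lemma~\ref{l:skolem}.

Finally, write $\delta_i$ for $\Dm_{\so v}p_i$, and put
$$
\begin{array}{rcl}
\mathit{Top}_i&=&\Dm_{\so c}\big(\via{he}\delta_i\land\neg\via{re}\delta_i\big),\\[2pt]
\mathit{Join}_{ij}&=&\Dm_{\so c}\big(\Box_{\so l}(\via{1e}\delta_i\leftrightarrow\via{2e}\delta_j)\land\neg\via{re}\delta_j\big),\\[2pt]
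\mu_n&=&\displaystyle\bigvee_{i\le n+1}(\neg\Dm_{\so e}\delta_i\lor\mathit{Top}_i)\ \lor\bigvee_{i,j\le n+1,\ i\ne j}\mathit{Join}_{ij}.
\end{array}
$$
The truth of $\mu_n$ under a valuation depends only on the cuts $D_0,\dots,D_{n+1}$ defined by $p_0,\dots,p_{n+1}$. Our axiom is the formula
$$\phi_n=\theta^*\land\rho\land\mu_n$$
over $P^*$.

\begin{ex}\label{ex:finite}
Let $E$ and $W_{\so v}$ be copies of the integer interval $[0,m]$, with $\so v(u)=[u,m]$. Then $\preceq$ is the usual order. The links are all pairs of elements. The paths are all pairs $(C,b)$, where $C$ is a chain of links in the product order with first projection $[0,m]$ and second projection $[0,b]$. The height of this path is $b$, and its rest is $[b+1,m]$. The drafts are all triples $(C,b,k)$ such that $(C,b)$ is a path, $k\in C$ and $k_2=b$. The corner is $k$, and the fixed links are the $z\in C$ with $z\le k$. We give every link, path and draft its own pointers, one of each appropriate sort, add a root, and take the transitive closure.

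Conditions (P1)--(P5), (D1) and (D2) are immediate. For (D3), take the staircase through $(0,0)$, $(a,0)$, $(a,b)$ and $(m,b)$. For (D4), take the larger of $k$ and $z$ as the new corner. For (D5), keep the fixed links, go up from $k$ to $(k_1,b)$, and then go right to $(m,b)$. If $D_0$ is non-empty, then $D_0=[0,b]$ for some $b$, and any path of height $b$ witnesses $\mathit{Top}_0$. So, by (S3), this $P$-poset expands to a $P^*$-poset validating every $\phi_n$.
\end{ex}

\begin{lemma}\label{l:fail}
$L(\phi_n)$ is not strongly $\kappa$-complete for $\kappa\ge\aleph_{n+1}$.
\end{lemma}
\begin{proof}
Consider the set
$$\Gamma=\{\Dm_{\so e}(\Dm_{\so v}q_\beta\land\neg\Dm_{\so v}q_\alpha):\alpha<\beta<\omega_{n+1}\}.$$
A finite subset with indices $\alpha_0<\dots<\alpha_m$ is satisfied in Example~\ref{ex:finite} when $q_{\alpha_i}$ denotes $\{i\}\subseteq W_{\so v}$. By (T3), it suffices to show that $\Gamma$ is not $\phi_n$-satisfiable.

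Suppose that $\Gamma$ is satisfied in $W\models\phi_n$. By (D1) and $\Gamma$, the cuts $G_\alpha$ defined by the $q_\alpha$ form a strictly increasing sequence. For $i\le n+1$, let $p_i$ denote the union of the values of the $q_\alpha$ with $\alpha<\omega_i$. Then $D_i=\bigcup_{\alpha<\omega_i}G_\alpha$ is non-empty, has no greatest element, and has cofinality $\aleph_i$.

If a path $x$ witnessed $\mathit{Top}_i$, then $h(x)$ would be a greatest element of $D_i$, by (P4) and (P5). So some path $x$ witnesses $\mathit{Join}_{ij}$ with $i\ne j$. Put
$$Z=\{z\in C(x):z_1\in D_i\}=\{z\in C(x):z_2\in D_j\}.$$
By (P3) and (P4), the first ends of the links in $Z$ fill $D_i$, and their second ends fill $D_j$. Suppose that the first ends of some $Z'\subseteq Z$ are cofinal in $D_i$. For each $z\in Z$ there is $z'\in Z'$ with $z_1\prec z'_1$, and then $z_2\preceq z'_2$ by (P2). So the second ends of $Z'$ are cofinal in $D_j$. The converse holds by symmetry. Hence $D_i$ and $D_j$ have the same cofinality, a contradiction.
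\end{proof}

\section{Thinning the paths}\label{s:thin}

Throughout this section $W$ is a $P^*$-space with $W\cval\phi_n$. By (S2), (S1) and the choice of $\rho$, it satisfies (D1)--(D5) and (P1)--(P5). By (\ref{e:sep}), the sets $\{u:u\preceq a\}$ and $\{u:a\preceq u\}$ are closed for every element $a$. Conditions (D2), (P4) and (P5) give, for every draft $t$,
\begin{equation}\label{e:rest}
\{u:h(t)\prec u\}\subseteq R(t)\subseteq\{u:h(t)\preceq u\}.
\end{equation}

The set of drafts is compact, so every net of drafts has an accumulation point. A closed condition that holds on a tail of the net holds at that point. By Lemma~\ref{l:closed}(b), this applies to all conditions of the forms $u\in\pi(t)$ and $\pi(t)\subseteq K$ with $K$ closed. Examples are $z\in F(t)$, $R(t)\subseteq K$ and $h(t)\preceq a$.

\begin{defi}
A \emph{thinning} of a path $x$ is a pair $(C',R')$, where $C'$ is a dense subset of $C(x)$, $R'$ is a dense subset of $R(x)$, and (P3) and (P4) hold with $C'$ and $R'$ in place of $C(x)$ and $R(x)$.
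\end{defi}

\begin{lemma}\label{l:top}
Let $D$ be a cut such that $E\setminus D$ is non-empty and has no least element. Then some path $x$ with $h(x)\in D$ has a thinning $(C',E\setminus D)$.
\end{lemma}
\begin{proof}
For each $b\in E\setminus D$, choose by (D3) a draft $t_b$ of height $b$. Let $t$ be an accumulation point of these drafts as $b$ decreases. Then $h(t)\preceq b$ for all $b\in E\setminus D$, and so $h(t)\in D$.

By (\ref{e:rest}), every $R(t_b)$ is included in $E\setminus D$, and each member of $E\setminus D$ belongs to $R(t_b)$ for all sufficiently small $b$. Hence $R(t)=\cl(E\setminus D)$. By (P4), every $u\in D$ is the second end of a link in $C(t_b)$, for every $b$. This is the closed condition $u\in\so{cl2e}(t_b)$, so it holds for $t$ too. Thus $(C(t),E\setminus D)$ is a thinning of $x_t$.
\end{proof}

\begin{lemma}\label{l:join}
Let $D$ and $D'$ be non-empty cuts, where $D'$ has no greatest element and has cofinality $\lambda$. Suppose that either $D$ is clopen, or $D$ has no greatest element and has cofinality $\lambda$. Then some path has a thinning $(C',E\setminus D')$ such that
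$$z_1\in D\iff z_2\in D'\qquad\mbox{for all }z\in C'.$$
\end{lemma}
\begin{proof}
The cardinal $\lambda$ is infinite and regular. Fix a strictly increasing sequence $(b_\alpha)_{\alpha<\lambda}$ cofinal in $D'$. Write $D=\bigcup_{\alpha<\lambda}K_\alpha$ with all $K_\alpha$ closed: take $K_\alpha=D$ in the first case, and the segments determined by the members of a cofinal sequence in the second. Call a draft $t$ \emph{inner} if $k(t)_1\in D$ and $k(t)_2\in D'$.

\smallskip
\emph{Claim 1.} For every inner draft $t$ and every $\alpha<\lambda$ there is an inner draft $t'$ such that
$$F(t)\cup\{z\in C(t):z_1\in K_\alpha\}\subseteq F(t')\quad\mbox{and}\quad b_\alpha\preceq h(t').$$
Indeed, take finitely many links $z\in C(t)$ with $z_1\in K_\alpha$. Repeated use of (D4) gives a draft with path $x_t$ whose fixed links include these links and $F(t)$, and whose corner has its first end in the closed set $K_\alpha\cup\{k(t)_1\}\subseteq D$. All these requirements are closed, so by compactness one draft meets them for all such $z$ at once. Its height is $h(t)$, so it is inner. It remains to apply (D5) to this draft and $b_\alpha$.

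\smallskip
We now define drafts $t_\alpha$ for $\alpha\le\lambda$. Let $t_0$ be any inner draft; there is one by (D3). Obtain $t_{\alpha+1}$ from $t_\alpha$ and $\alpha$ by Claim~1. For a limit $\beta\le\lambda$, let $t_\beta$ be an accumulation point of $(t_\alpha)_{\alpha<\beta}$. If $\beta<\lambda$, then $t_\beta$ is again inner. Indeed, the second ends of the earlier corners are bounded in $D'$, and their first ends either lie in the closed set $D$ or are bounded in $D$. Since the conditions $z\in F(t)$ are closed, the sets $F(t_\alpha)$ increase with $\alpha\le\lambda$.

Put $C=C(t_\lambda)$ and $F=\bigcup_{\alpha<\lambda}F(t_\alpha)$. By (D2), $F\subseteq C$, and every $z\in F$ satisfies $z_1\in D$ and $z_2\in D'$. Let
$$C'=\{z\in C:\ z_1\in D\iff z_2\in D'\}\supseteq F.$$

\emph{Claim 2.} $R(t_\lambda)=E\setminus D'$. By (\ref{e:rest}), $E\setminus D'\subseteq R(t_\beta)$ for all $\beta<\lambda$, and hence for $\beta=\lambda$. For each $\alpha<\lambda$ we have $k(t_{\alpha+1})\in F(t_\lambda)$, so $b_\alpha\preceq h(t_\lambda)$. Thus $h(t_\lambda)\notin D'$, and (\ref{e:rest}) gives the other inclusion.

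\smallskip
\emph{Claim 3.} If $z\in C$ and $z_2\in D'$, then $z_1\in D$. Take $\alpha$ with $z_2\prec b_\alpha$, and put $k=k(t_{\alpha+1})\in F$. Then $z_2\prec k_2$, so $z_1\preceq k_1\in D$ by (P2).

\smallskip
\emph{Claim 4.} Every $u\in D$ is the first end of a link in $F$. Take $\alpha$ with $u\in K_\alpha$. By (P3), $u$ is the first end of a link in $C(t_\alpha)$, and this link belongs to $F(t_{\alpha+1})$.

\smallskip
\emph{Claim 5.} $C'$ is dense in $C$. Let $z\in C\setminus C'$. By Claim~3, $z_1\in D$ and $z_2\notin D'$. If $D$ has no greatest element, then Claim~4 gives $z'\in F$ with $z_1\prec z'_1$. Then $z_2\preceq z'_2\in D'$ by (P2), a contradiction. So $D$ is clopen, and all $K_\alpha$ equal $D$. By construction, every $C(t_\alpha)$ with $\alpha<\lambda$ is included in the closed set
$$\cl F\ \cup\ \{y\in W_{\so l}:y_1\notin D\}.$$
Hence $C$ is included in this set too, and $z\in\cl F\subseteq\cl C'$.

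\smallskip
It remains to check (P3) and (P4) for the pair $(C',E\setminus D')$. For elements of $D$, (P3) follows from Claim~4. An element outside $D$ is the first end of a link in $C$, and this link is in $C'$ by Claim~3. Finally, by Claim~2, an element of $D'$ is the second end of a link in $C$, and this link is also in $C'$ by Claim~3. So the pair is a thinning of the path of $t_\lambda$.
\end{proof}

\begin{lemma}\label{l:repair2}
If $W$ has weight at most $\aleph_n$, then it has a repair $Y\models\phi_n$.
\end{lemma}
\begin{proof}
For each path $x$ and each thinning $(C',R')$ of $x$, we add two points $x'$ and $r'$, of sorts $\so c$ and $\so r$, above the root. Let $r$ be the unique member of $\so r(x)$, and put
$$\up r'=\{r'\}\cup R'\cup\so v(r),\qquad
\up x'=\{x',r'\}\cup\Big(\up x\setminus\big(\{x,r\}\cup(C(x)\setminus C')\big)\Big).$$
No sort lies strictly between $\so c$ and $\so r$, or between $\so c$ and $\so l$, and the only sorts above $\so r$ are $\so e$ and $\so v$. So these equations define a transitive order, and we obtain a $P^*$-poset $Y$. In it, $x'$ is a path with $C(x')=C'$, $R(x')=R'$ and $h(x')=h(x)$.

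Let $g:Y\to W$ fix the old points and send $x'$ to $x$ and $r'$ to $r$. The set $g[\up x']$ differs from $\up x$ only by $C(x)\setminus C'$, and $g[\up r']$ differs from $\up r$ only by $R(x)\setminus R'$. Hence $g$ is dense. We have $Y\models\theta^*$ by (S2) and (S4). The new paths inherit (P1), (P2) and (P5), and they satisfy (P3) and (P4) by the definition of a thinning. So $Y\models\rho$.

To check $\mu_n$, take any valuation on $Y$, with cuts $D_0,\dots,D_{n+1}$. These are also cuts of $W$, and we may assume that they are non-empty. If some $E\setminus D_i$ is non-empty and has no least element, then $\mathit{Top}_i$ is true in $Y$ by Lemma~\ref{l:top}. So assume that this does not happen.

Then every $D_i$ with a greatest element $a$ is defined by a clopen subset of $W_{\so v}$, and in particular is clopen. For $D_i=E$ we may take $W_{\so v}$ itself. Otherwise we apply (\ref{e:sep}) to $a$ and a least element of $E\setminus D_i$. There are now three cases.

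Case 1: all the $D_i$ have greatest elements. Then they arise from a clopen valuation on $W$. Since $W\cval\mu_n$, an old path witnesses one of the disjuncts of $\mu_n$, and it still does so in $Y$.

Case 2: some $D_i$ has a greatest element and some $D_j$ does not. Then $\mathit{Join}_{ij}$ is true in $Y$ by Lemma~\ref{l:join}.

Case 3: no $D_i$ has a greatest element. By (\ref{e:sep}), a strictly increasing sequence of elements of infinite cardinal length $\lambda$ gives $\lambda$ distinct clopen cuts. So the cofinalities of our $n+2$ cuts are among $\aleph_0,\dots,\aleph_n$. Hence two cuts $D_i$ and $D_j$ with $i\ne j$ have the same cofinality, and $\mathit{Join}_{ij}$ is true in $Y$ by Lemma~\ref{l:join}.
\end{proof}

\section{Main results}\label{s:main}

\begin{teo}\label{t:one}
There is a finitely axiomatisable intermediate logic of depth $5$ that is strongly $\kappa$-complete for every infinite $\kappa$, and is $\kappa$-canonical for no infinite $\kappa$.
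\end{teo}
\begin{proof}
Take $L(\phi_\infty)$. It is strongly $\kappa$-complete by Lemma~\ref{l:repair1} and (T2). It is not $\kappa$-canonical by Lemma~\ref{l:cantor} and (T1). Its poset of sorts has depth $4$, so $d=5$.
\end{proof}

\begin{teo}\label{t:two}
For every $n<\omega$ there is a finitely axiomatisable intermediate logic that is strongly $\kappa$-complete iff $\kappa\le\aleph_n$. Its depth is finite and does not depend on $n$.
\end{teo}
\begin{proof}
Take $L(\phi_n)$. For $\kappa\le\aleph_n$ apply Lemma~\ref{l:repair2} and (T2), and for $\kappa>\aleph_n$ apply Lemma~\ref{l:fail}. The poset $P^*$ does not depend on $n$.
\end{proof}

In the terminology of \cite{Gold}, a variety of Heyting algebras is \emph{complex} if each of its members embeds into a member that is the algebra of all upsets of a poset.

\begin{cor}
Some finitely based locally finite variety of Heyting algebras is complex but not closed under canonical extensions.
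\end{cor}
\begin{proof}
Take the variety of $L=L(\phi_\infty)$, and let $X$ be the Esakia dual of one of its members. As in the proof of (T2), for each $x\in X$ there are a rooted poset $Y_x\models L$ and a root-preserving dense map $Y_x\to\up x$. By Lemma~\ref{l:dense}, taking preimages embeds the algebra into the algebra of upsets of the disjoint union of the $Y_x$. The canonical extension of the free algebra on $\aleph_0$ generators is the algebra of upsets of $X_{\aleph_0}(L)$, and this is not in the variety.
\end{proof}

A normal modal logic is strongly $\kappa$-complete if every consistent set of formulas in $\kappa$ variables is satisfiable in a Kripke frame for the logic.

\begin{cor}
Theorems~\ref{t:one} and~\ref{t:two} hold with ``normal extension of $\Grz$'' in place of ``intermediate logic''.
\end{cor}
\begin{proof}
Let $L=L(\phi)$, and let $L'$ be $\Grz$ extended by the G\"odel translations of the axioms of $L$. Since $L$ has finite depth, the Kripke frames for $L'$ are the posets validating $L$. The logic $L'$ is transitive and of finite depth, hence locally tabular (see \cite{CZ}). So any two points of a descriptive frame for $L'$ are separated by a p-morphism onto a finite frame for $\Grz$, which is a poset. It follows that the descriptive frames for $L'$ are partially ordered, and so they are exactly the Esakia spaces $X\cval L$.

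Thus (E2) holds for the canonical frames of $L'$. Lemma~\ref{l:dense} holds for modal formulas and clopen valuations, by the same argument. The proof of Proposition~\ref{p:transfer} now applies to $L'$, if in (T3) every intuitionistic formula is replaced by its G\"odel translation.
\end{proof}

\section{Discussion}

The logics above were designed for their purpose, and their intuitionistic axioms are far too long to write out. On the other hand, the phenomenon behind Theorem~\ref{t:one} is simple: (N3) is a comprehension axiom with one variable. This suggests looking for a syntactic class of formulas, beyond the canonical ones, for which a repair always exists. It would also be interesting to know the least depth at which strong completeness and canonicity part. A logic of depth at most $2$ is either tabular or axiomatised by $bd_2$, and hence canonical, so the answer is $3$, $4$ or $5$.

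Since intermediate logics form a set, there is a least infinite cardinal $\kappa^*$ such that every strongly $\kappa^*$-complete intermediate logic satisfies ({\it I-iii}). Theorem~\ref{t:two} shows that $\kappa^*\ge\aleph_\omega$, already for finitely axiomatisable logics of one fixed depth. Our axioms compare only finitely many cuts at a time, and so do not take us further. We do not know whether $\kappa^*>\aleph_\omega$.

\end{document}
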